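\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}

\title[A straight-line estimate for critical coagulation--fragmentation]
{A straight-line estimate for the critical\\ coagulation--fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof that $m=1$ is the critical mass for the
coagulation--fragmentation equation with kernels $a(s,\hat s)=s\hat s$ and
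$b(s,\hat s)=1$. There is exactly one global mass-conserving solution when
$0<m\le1$, and none when $m>1$. This theorem is due to Van
(arXiv:2607.02293), who built on the viscosity-solution theory of Tran and Van.
We work instead with the usual truncation of the kernel. Along a suitable
straight line, the transform of a truncated solution satisfies a linear ordinary
differential inequality, and integrating it rules out gelation. The proof uses
no viscosity solutions, parabolic equations or curvature bounds. It removes the
assumptions on the zeroth and second moments of the initial datum, and it also
gives existence and uniqueness for the discrete equation when $0<m\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Consider clusters that merge in pairs and split in two. If $c(s,t)\ge0$ is the
density of clusters of size $s>0$ at time $t\ge0$, the
coagulation--fragmentation equation is
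\begin{equation}\label{eq:CF}
\begin{split}
\partial_tc(s,t)={}&\frac12\int_0^s a(y,s-y)c(y,t)c(s-y,t)\dd y
 -c(s,t)\int_0^\infty a(s,y)c(y,t)\dd y\\
&-\frac12c(s,t)\int_0^s b(s-y,y)\dd y+\int_0^\infty b(s,y)c(s+y,t)\dd y .
\end{split}
\end{equation}
The kernels $a$ and $b$ are the rates of merging and splitting. General
references are Ball--Carr~\cite{BC} and
Banasiak--Lamb--Lauren\c{c}ot~\cite{BLL}.

Each merger and each split preserves mass. A solution may still lose mass in
finite time, either to infinite size (\emph{gelation}) or to size zero
(\emph{dust}). The kernels
\begin{equation}\label{eq:kernels}
a(s,\hat s)=s\hat s,\qquad b(s,\hat s)=1,
\end{equation}
which we fix from now on, are a borderline case in which the outcome depends on
the initial mass $m$~\cite{EMP,ELMP}. Vigil and Ziff~\cite{VZ} predicted the
threshold $m=1$. Van~\cite{Van} recently completed the proof of this
prediction, following earlier work with Tran~\cite{TV}. The aim of this note is
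to give an elementary proof that relies on no result of those two papers.

\subsection{Weak solutions and the main theorem}
We use the notion of solution of~\cite{TV,Van}. A \emph{test function} is a
bounded Lipschitz function $\phi$ on $[0,\infty)$ with $\phi(0)=0$.

\begin{definition}[Weak solution in the measure sense]\label{def:weak}
A family $(c_t)_{t\ge0}$ of nonnegative Radon measures on $(0,\infty)$ is a
\emph{weak solution} of \eqref{eq:CF}--\eqref{eq:kernels} if every test
function $\phi$ satisfies
\begin{multline*}
\frac{\dd}{\dd t}\int\phi(s)\,c_t(\dd s)
=\frac12\iint\bigl(\phi(s+\hat s)-\phi(s)-\phi(\hat s)\bigr)\,
s\hat s\,c_t(\dd s)\,c_t(\dd\hat s)\\
-\frac12\int\!\!\int_0^s\bigl(\phi(s)-\phi(\hat s)-\phi(s-\hat s)\bigr)
\dd\hat s\,c_t(\dd s).
\end{multline*}
It is \emph{mass-conserving} if $\int s\,c_t(\dd s)=\int s\,c_0(\dd s)$ for all
$t\ge0$.
\end{definition}

We read the identity in its time-integrated form. For mass-conserving solutions
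it then holds classically at every time (Lemma~\ref{lem:transform}), so the two
readings agree.

\begin{theorem}\label{thm:main}
Let $c_0$ be a nonnegative measure on $(0,\infty)$ with mass
$m=\int s\,c_0(\dd s)\in(0,\infty)$. If $m\le1$, then
\eqref{eq:CF}--\eqref{eq:kernels} has exactly one global mass-conserving weak
solution with initial datum $c_0$. If $m>1$, it has none.
\end{theorem}

This contains Theorem~1.1 of~\cite{Van}, which for $m\le1$ also assumes
$\int(1+s^2)\,c_0(\dd s)<\infty$.

\subsection{Earlier results}
Lauren\c{c}ot~\cite{Lau} used moment estimates to construct mass-conserving
solutions for $m<1/(4\log2)$. Tran and Van~\cite{TV} studied the singular
Hamilton--Jacobi equation satisfied by the Bernstein transform
\[
F(x,t)=\int(1-e^{-sx})\,c_t(\dd s),
\]
a tool brought to coagulation equations by Menon and Pego~\cite{MP}. They
obtained uniqueness for $m\le1$, existence for $m<\frac12$, and non-existence
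for $m>1$. For data with finite zeroth moment, non-existence is already
in~\cite{BLL}.

The existence proof in~\cite{TV} starts from a viscosity solution $F$, which is
not known beforehand to be the transform of a measure. Maximum principles for a
two-parameter parabolic regularization give the bound $-1\le xF_{xx}\le0$. This
bound is used to show that $F$ is smooth and that its $x$-derivatives of all
orders alternate in sign. Van~\cite{Van} extended the bound to $m\le1$ by
propagating one more inequality, the half-slope invariant, through the same
regularization.

In~\cite{TVlocal}, Tran and Van avoided the analysis of higher derivatives by
approximating \eqref{eq:CF} itself, so that the approximations are transforms
of measures from the start. We follow them in this. Their a priori estimate is
a second-moment bound, which for $m>\frac16$ is only local in time. The new
ingredient here is an estimate valid for all times and all $m\le1$,
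Proposition~\ref{prop:line}.

Our other tools are known. The truncation is the standard one,
see~\cite{BC,ELMP,TVlocal}. The transformed equation is derived in~\cite{TV},
and its form \eqref{eq:M} below is taken from~\cite{Van}. Characteristics are
used for this equation in~\cite{TV,TVlocal}, and by Lauren\c{c}ot and van
Roessel~\cite{LvR} to exclude gelation for a different fragmentation kernel.

\subsection{Conventions and standard facts}
To a measure $c_t$ we attach its \emph{mass measure}
$\mu_t(\dd s)=s\,c_t(\dd s)$. Finite measures on $(0,\infty)$ converge
\emph{vaguely} if their integrals against continuous compactly supported
functions converge, and \emph{narrowly} if this holds for all bounded
continuous functions. A bounded, vaguely convergent sequence of nonnegative
measures converges narrowly if it is tight, or if the total masses converge to
that of the limit. Narrow convergence $\nu_n\to\nu$ implies narrow convergence
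$\nu_n\otimes\nu_n\to\nu\otimes\nu$. Beyond these facts we use only the
contraction principle, the Picard--Lindel\"of and Arzel\`a--Ascoli theorems, and
the injectivity of the Laplace transform.

\subsection{Main idea}
For a mass-conserving solution, the function $M=mx-F$ satisfies
\begin{equation}\label{eq:M}
M_t=\frac{1+M_x}{2}\,M_x-\frac Mx .
\end{equation}
Truncating the coagulation kernel turns the equality into ``$\le$''. To exclude
gelation we need $M=o(x)$ as $x\downarrow0$, uniformly in the truncation.

Let $\theta>0$, and let $X(t)=X(0)-\theta t$ be a straight line. For any $C^1$
function $u(x,t)$, and as long as $X(t)>0$, the chain rule gives
\begin{equation}\label{eq:line}
\frac{\dd}{\dd t}\Bigl[X^{-1/\theta}\,u(X,t)\Bigr]
=X^{-1/\theta}\Bigl(u_t-\theta u_x+\frac uX\Bigr).
\end{equation}
So if $\frac12(1+M_x)\le\theta$ on the line, then $X^{-1/\theta}M$ does not
increase along it. This yields $M=O(x^{1/\theta})$, which suffices when
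$\theta<1$. Since $M_x\le m$, for $m<1$ we can take $\theta=\frac12(1+m)$. To
include $m=1$, observe that clusters of size $s$ disappear at rate at most
$\frac32s$. Up to any finite time, a definite amount of mass therefore remains
at bounded sizes. This keeps $M_x$ strictly below $1$ for bounded $x$, and
again allows $\theta<1$.

The same identity \eqref{eq:line}, with $\theta=\frac32$ and $u=M-x$, proves
non-existence for $m>1$.

\subsection{Organization}
Section~\ref{sec:transform} derives \eqref{eq:M}. Section~\ref{sec:line} solves
the truncated problem and proves the straight-line estimate.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:discrete}, which is not needed for that proof, treats the
discrete equation.

\section{The transformed equation}\label{sec:transform}

Set
\[
K\phi(s,\hat s)=\phi(s+\hat s)-\phi(s)-\phi(\hat s),\qquad
L\phi(s)=\frac1s\int_0^s\phi(y)\dd y-\frac12\phi(s).
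\]
The identity in Definition~\ref{def:weak} is then
\begin{equation}\label{eq:weak}
\frac{\dd}{\dd t}\int\phi\dd c_t
=\frac12\iint K\phi\dd\mu_t\dd\mu_t+\int L\phi\dd\mu_t .
\end{equation}
If $\phi$ is a test function, then $\phi(s)/s$, $K\phi$ and $L\phi$ are bounded
and continuous, with $|K\phi|\le3\|\phi\|_\infty$ and
$|L\phi|\le\frac32\|\phi\|_\infty$.

For $x>0$ let $\psi_x(s)=sx-1+e^{-sx}$, so that $0\le\psi_x(s)\le sx$. A direct
computation gives
\begin{equation}\label{eq:KL}
K\psi_x(s,\hat s)=(1-e^{-sx})(1-e^{-\hat sx})\ge0,\qquad
L\psi_x(s)=\frac12(1-e^{-sx})-\frac{\psi_x(s)}{sx}.
\end{equation}
For any family of nonnegative measures $c_t$ of mass at most $m$, define
\begin{equation}\label{eq:Mq}
M(x,t)=\int\psi_x\dd c_t,\qquad
q(x,t)=M_x(x,t)=\int(1-e^{-sx})\,\mu_t(\dd s).
\end{equation}
These formulas show that
\begin{equation}\label{eq:bounds}
0\le M\le mx,\qquad 0\le q\le m,\qquad 0\le q_x\le m/x .
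\end{equation}

\begin{lemma}\label{lem:transform}
Let $(c_t)$ be a mass-conserving weak solution with mass $m\in(0,\infty)$. Then
\eqref{eq:weak} holds classically at every time, and $M$ is a $C^1$ solution of
\eqref{eq:M} on $(0,\infty)\times[0,\infty)$.
\end{lemma}

\begin{proof}
If $f\in C^1_c((0,\infty))$, then $sf(s)$ is a test function, so
$\int f\dd\mu_t$ is continuous in $t$. Thus $\mu_t$ is vaguely continuous, and
it is narrowly continuous because its total mass is constant. The right side of
\eqref{eq:weak} is therefore continuous in $t$, which proves the first claim.

By mass conservation, \eqref{eq:weak} also holds for $\phi(s)=s$, both sides
being zero. Since $1-e^{-sx}$ is a test function, it holds for $\phi=\psi_x$.
By \eqref{eq:KL} this says $M_t=\frac12q^2+\frac12q-M/x$, which is
\eqref{eq:M}. Finally, $M$ and $q$ are continuous in $t$ by narrow continuity,
and locally Lipschitz in $x$, uniformly in $t$, by \eqref{eq:bounds}. Hence they
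are jointly continuous, and so is $M_t$.
\end{proof}

\section{The straight-line estimate}\label{sec:line}

In this section $0<m\le1$.

\subsection{The truncated problem}
Let $\mu^n_0$ be the restriction of $\mu_0$ to $(0,n]$. We forbid mergers that
would create a cluster larger than $n$. The resulting equation is an ordinary
differential equation in a space of measures, which we solve by the usual
fixed-point argument.

\begin{lemma}\label{lem:trunc}
For each $n\ge1$ there is a curve $(\mu^n_t)_{t\ge0}$ of nonnegative measures on
$(0,n]$, starting at $\mu_0^n$, of class $C^1$ in total variation and of
constant total mass, with the following properties. If
$c^n_t=s^{-1}\mu^n_t$, then every Lipschitz $\phi$ with $\phi(0)=0$ satisfies
\begin{equation}\label{eq:weakn}
\frac{\dd}{\dd t}\int\phi\dd c^n_t
=\frac12\iint_{s+\hat s\le n}K\phi\dd\mu^n_t\dd\mu^n_t+\int L\phi\dd\mu^n_t .
\end{equation}
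Moreover,
\begin{equation}\label{eq:survive}
\mu^n_t(\dd s)\ge e^{-3st/2}\,\mu^n_0(\dd s).
\end{equation}
\end{lemma}

\begin{proof}
In the Banach space of finite signed measures on $(0,n]$, let $S$ be the closed
convex set of nonnegative measures with the same total mass as $\mu_0^n$. For
$\mu\in S$ define a signed measure $Q(\mu)$ by requiring, for bounded Borel $f$,
\begin{multline*}
\int f\dd Q(\mu)
=\iint_{s+\hat s\le n}s\bigl(f(s+\hat s)-f(s)\bigr)\,\mu(\dd s)\,\mu(\dd\hat s)\\
+\int\!\!\int_0^1 s\bigl(f(rs)-f(s)\bigr)\,r\dd r\,\mu(\dd s).
\end{multline*}
The map $Q$ is the sum of a bounded quadratic map and a bounded linear map, so
it is Lipschitz on $S$. Taking $f=1$ shows that $Q(\mu)$ has total mass zero.
Dropping the two positive terms gives
\begin{equation}\label{eq:loss}
Q(\mu)\ge-\bigl(m+\tfrac12\bigr)s\,\mu\ge-\tfrac32\,s\,\mu .
\end{equation}
Hence, with $\lambda=\frac32n$, the map $P(\mu)=\mu+Q(\mu)/\lambda$ sends $S$
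into $S$. Let $\ell>0$ be a Lipschitz constant for $P$, and consider the
equation
\[
\mu^n_t=e^{-\lambda t}\mu^n_0
+\int_0^t\lambda e^{-\lambda(t-\tau)}P(\mu^n_\tau)\dd\tau .
\]
The right side is an average of elements of $S$, so it defines a map of
$C([0,\infty);S)$ into itself. This map contracts the complete metric
$\sup_te^{-\lambda\ell t}\|\mu_t-\nu_t\|$ by the factor $\ell/(\ell+1)$. Its
fixed point is a $C^1$ solution of $\partial_t\mu^n_t=Q(\mu^n_t)$.

Choosing $f(s)=\phi(s)/s$ and symmetrizing in $(s,\hat s)$ gives
\eqref{eq:weakn}. By \eqref{eq:loss} we have
$\partial_t(e^{3st/2}\mu^n_t)\ge0$, which gives \eqref{eq:survive}.
\end{proof}

\subsection{Integration along a line}
Let $M^n$ and $q^n$ be the functions \eqref{eq:Mq} associated with $c^n_t$. By
Lemma~\ref{lem:trunc}, $M^n$ is $C^1$. Take $\phi=\psi_x$ in \eqref{eq:weakn}.
Since $K\psi_x\ge0$, removing the restriction $s+\hat s\le n$ can only increase
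the right side. So \eqref{eq:KL} gives
\begin{equation}\label{eq:sub}
M^n_t\le\frac{1+q^n}{2}\,M^n_x-\frac{M^n}{x}.
\end{equation}
Fix $n_0$ with $\mu_0^{n_0}\ne0$.

\begin{proposition}[Straight-line estimate]\label{prop:line}
For $T>0$ set
\[
\theta=1-\frac12\int e^{-s(1+3T/2)}\,\mu^{n_0}_0(\dd s)\in\bigl(\tfrac12,1\bigr).
\]
Then, for all $n\ge n_0$ and $0<x\le1$,
\begin{equation}\label{eq:key}
\frac{M^n(x,T)}{x}\le\Bigl(\frac{x}{\theta T}\Bigr)^{\frac1\theta-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X(t)=x+\theta(T-t)$ for $0\le t\le T$, and note that
$X(t)+\frac32t\le1+\frac32T$. By \eqref{eq:Mq}, $m\le1$ and \eqref{eq:survive},
\[
q^n(X(t),t)\le1-\int e^{-sX(t)}\,\mu^n_t(\dd s)
\le1-\int e^{-s(X(t)+3t/2)}\,\mu^n_0(\dd s)\le2\theta-1 .
\]
Since $M^n_x\ge0$, inequality \eqref{eq:sub} yields
$M^n_t-\theta M^n_x+M^n/X\le0$ on the line. By \eqref{eq:line} and
\eqref{eq:bounds},
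\[
x^{-1/\theta}M^n(x,T)\le X(0)^{-1/\theta}M^n(X(0),0)
\le X(0)^{1-1/\theta}\le(\theta T)^{1-1/\theta}.\qedhere
\]
\end{proof}

\begin{remark}[The role of $m\le1$]
What matters in \eqref{eq:key} is that the exponent is positive, and this comes
from $q^n$ staying below $1$ on the line. For $m>1$ this fails on long lines,
because $q(x,0)\to m$ as $x\to\infty$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence for $m\le1$}\label{sec:exist}
We let $n\to\infty$ in the truncated problem.

\emph{Step 1. For each $T\ge0$, the sequence $(\mu^n_T)_{n\ge n_0}$ is tight in
$(0,\infty)$.}
This is clear for $T=0$, so let $T>0$. For $s\ge2/x$ we have
$\psi_x(s)\ge sx-1\ge sx/2$. Hence
\[
\mu^n_T\bigl([2/x,\infty)\bigr)\le\frac{2M^n(x,T)}{x},
\]
which tends to zero as $x\downarrow0$, uniformly in $n$, by
Proposition~\ref{prop:line}. For small sizes, take $\phi(s)=\min(s,\delta)$ in
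\eqref{eq:weakn}. Then $K\phi\le0$ and $L\phi\le\delta$, so
\[
\mu^n_T\bigl((0,\delta]\bigr)\le\int\phi\dd c^n_T
\le\int\min(s,\delta)\,c_0(\dd s)+\delta T .
\]
The right side tends to zero as $\delta\downarrow0$ by dominated convergence.

\emph{Step 2. Passage to the limit.}
For a test function $\phi$, the right side of \eqref{eq:weakn} is at most
$3\|\phi\|_\infty$ in absolute value. Taking $\phi(s)=sf(s)$ with
$f\in C^1_c((0,\infty))$, we see that the functions $t\mapsto\int f\dd\mu^n_t$
are bounded and Lipschitz, uniformly in $n$. Apply the Arzel\`a--Ascoli theorem
and a diagonal argument to a countable, uniformly dense set of such $f$. This
gives a single subsequence along which $\mu^n_t$ converges vaguely to a
nonnegative measure $\mu_t$ for every $t\ge0$. At $t=0$ the limit is the given
measure $\mu_0$. By Step~1 the convergence is narrow. Therefore
$c_t=s^{-1}\mu_t$ has mass $\lim_n\mu_0((0,n])=m$ for every $t$.

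Now fix a test function $\phi$ and integrate \eqref{eq:weakn} in time. The
functions $\phi(s)/s$, $K\phi$ and $L\phi$ are bounded and continuous, and by
Step~1
\[
(\mu^n_t\otimes\mu^n_t)\{s+\hat s>n\}\le2\mu^n_t\bigl((n/2,\infty)\bigr)\to0
\qquad\text{for every }t .
\]
So at each time, every integral in \eqref{eq:weakn} converges to its
counterpart in \eqref{eq:weak}. By dominated convergence in time, $(c_t)$ is a
mass-conserving weak solution.

\subsection{Uniqueness}\label{sec:unique}
Let $(c_t)$ and $(\tilde c_t)$ be mass-conserving weak solutions with the same
initial datum, and let $D=M-\tilde M$. By Lemma~\ref{lem:transform},
\[
D_t-vD_x=-\frac Dx,\qquad D(\cdot,0)=0,\qquad
\text{where }v=\tfrac12(1+q+\tilde q).
\]
The coefficient $v$ is continuous. By \eqref{eq:bounds} it is locally Lipschitz
in $x$, uniformly in $t$, and $\frac12\le v\le m+\frac12$. Given $x,T>0$, solve
$\dot X=-v(X,t)$ backward in time from $X(T)=x$. The solution stays in
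$[x,x+(m+\frac12)T]$, so it exists on $[0,T]$. The function $z(t)=D(X(t),t)$
satisfies $\dot z=-z/X$ and $z(0)=0$. Hence $D(x,T)=z(T)=0$.

It follows that $q=\tilde q$. Since $m-q(\cdot,t)$ is the Laplace transform of
$\mu_t$, we conclude that $c_t=\tilde c_t$ for all $t$.

\subsection{Non-existence for $m>1$}
Suppose that $(c_t)$ is a global mass-conserving weak solution with $m>1$, and
set $u=M-x$. By Lemma~\ref{lem:transform},
\[
u_t-\frac32u_x+\frac ux=\frac12q(q+1)-\frac32(q-1)-1=\frac12(q-1)^2\ge0 .
\]
By dominated convergence, $M(x,0)/x\to m>1$ as $x\to\infty$. So we can choose
$R>0$ with $u(R,0)>0$. Apply \eqref{eq:line} with $\theta=\frac32$ and
$X(t)=R-\frac32t$. Together with \eqref{eq:bounds}, it gives
\[
0<R^{-2/3}u(R,0)\le X(t)^{-2/3}u(X(t),t)\le(m-1)X(t)^{1/3}
\qquad\text{for }0\le t<\tfrac23R .
\]
The right side tends to zero as $t\uparrow\frac23R$, a contradiction. This
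completes the proof of Theorem~\ref{thm:main}.\qed

\section{A by-product: the discrete equation}\label{sec:discrete}

For integer sizes $j\ge1$, the analogue of \eqref{eq:CF}--\eqref{eq:kernels} is
\begin{equation}\label{eq:discrete}
\dot\rho_j=\frac12\sum_{k=1}^{j-1}k(j-k)\rho_k\rho_{j-k}
-j\rho_j\sum_{k\ge1}k\rho_k-\frac{j-1}{2}\rho_j+\sum_{k>j}\rho_k .
\end{equation}
Its weak form is \eqref{eq:weak} for $c_t=\sum_j\rho_j(t)\delta_j$, with $L$
replaced by
\[
L_{\mathrm d}\phi(j)=\frac1j\sum_{k=1}^{j-1}\Bigl(\phi(k)-\frac12\phi(j)\Bigr).
\]
According to~\cite{Van}, mass-conserving solutions were known to exist for
$m<\frac12$ by work of Jang and Tran~\cite{JT}, while the range
$\frac12\le m\le1$ was open.

\begin{proposition}
If $\rho_j(0)\ge0$ and $\sum_jj\rho_j(0)=m\in(0,1]$, then \eqref{eq:discrete}
has exactly one global nonnegative mass-conserving weak solution.
\end{proposition}

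\begin{proof}
We go through the places where $L$ was used. The operator $L_{\mathrm d}$ also
annihilates $\phi(s)=s$, satisfies
$|L_{\mathrm d}\phi|\le\frac32\|\phi\|_\infty$, and has
$L_{\mathrm d}\phi\le\delta$ for $\phi=\min(s,\delta)$. In
Lemma~\ref{lem:trunc} we work with measures on $\{1,\dots,n\}$ and replace the
second term in the definition of $Q$ by
\[
\sum_j\mu(\{j\})\,\frac1j\sum_{k=1}^{j-1}k\bigl(f(k)-f(j)\bigr).
\]
Its loss rate is $(j-1)/2\le j/2$, so \eqref{eq:loss} still holds, and so does
the lemma.

It remains to replace the second identity in \eqref{eq:KL}. Summing a geometric
series gives
\[
L_{\mathrm d}\psi_x(j)=L\psi_x(j)+h(x)\,\frac{1-e^{-jx}}{j},\qquad
h(x)=\frac12\coth\frac x2-\frac1x\in\Bigl[0,\frac{x}{12}\Bigr].
\]
Thus \eqref{eq:sub} holds with $x^2/12$ added to its right side. On the line in
Proposition~\ref{prop:line} we have $X^{2-1/\theta}\le1+T$, so \eqref{eq:line}
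now gives
\[
x^{-1/\theta}M^n(x,T)\le(\theta T)^{1-1/\theta}+\tfrac1{12}T(1+T).
\]
Again $M^n(x,T)/x\to0$ as $x\downarrow0$, uniformly in $n$, and existence
follows as in Section~\ref{sec:exist}.

For a mass-conserving solution, the right side of \eqref{eq:M} gains the term
$h(x)(mx-M)$. The equation for $z$ in Section~\ref{sec:unique} becomes
$\dot z=-\bigl(1/X+h(X)\bigr)z$, which still forces $z=0$.
\end{proof}

\begin{thebibliography}{ELMP03}

\bibitem[BC90]{BC}
J.~M. Ball and J.~Carr,
\emph{The discrete coagulation-fragmentation equations: existence, uniqueness,
and density conservation},
J. Statist. Phys. \textbf{61} (1990), 203--234.

\bibitem[BLL19]{BLL}
J.~Banasiak, W.~Lamb and Ph.~Lauren\c{c}ot,
\emph{Analytic Methods for Coagulation-Fragmentation Models},
Chapman and Hall/CRC, Boca Raton, 2019.

\bibitem[ELMP03]{ELMP}
M.~Escobedo, Ph.~Lauren\c{c}ot, S.~Mischler and B.~Perthame,
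\emph{Gelation and mass conservation in coagulation-fragmentation models},
J. Differential Equations \textbf{195} (2003), 143--174.

\bibitem[EMP02]{EMP}
M.~Escobedo, S.~Mischler and B.~Perthame,
\emph{Gelation in coagulation and fragmentation models},
Comm. Math. Phys. \textbf{231} (2002), 157--188.

\bibitem[JT]{JT}
J.~Jang and H.~V. Tran,
\emph{Discrete coagulation-fragmentation equations with multiplicative
coagulation kernel and constant fragmentation kernel},
cited here through~\cite{Van}.

\bibitem[Lau19]{Lau}
Ph.~Lauren\c{c}ot,
\emph{Mass-conserving solutions to coagulation-fragmentation equations with
balanced growth},
arXiv:1901.08313 (2019).

\bibitem[LvR15]{LvR}
Ph.~Lauren\c{c}ot and H.~van Roessel,
\emph{Absence of gelation and self-similar behavior for a
coagulation-fragmentation equation},
SIAM J. Math. Anal. \textbf{47} (2015); arXiv:1407.1596.

\bibitem[MP04]{MP}
G.~Menon and R.~L. Pego,
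\emph{Approach to self-similarity in Smoluchowski's coagulation equations},
Comm. Pure Appl. Math. \textbf{57} (2004), 1197--1232.

\bibitem[TV22a]{TV}
H.~V. Tran and T.-S. Van,
\emph{Coagulation-fragmentation equations with multiplicative coagulation
kernel and constant fragmentation kernel},
Comm. Pure Appl. Math. \textbf{75} (2022), 1292--1331.

\bibitem[TV22b]{TVlocal}
H.~V. Tran and T.-S. Van,
\emph{Local mass-conserving solution for a critical coagulation-fragmentation
equation},
arXiv:2202.03394 (2022).

\bibitem[Van26]{Van}
T.-S.~P. Van,
\emph{A convexity-type invariant for the critical coagulation--fragmentation
Hamilton--Jacobi equation},
arXiv:2607.02293 (2026).

\bibitem[VZ89]{VZ}
R.~D. Vigil and R.~M. Ziff,
\emph{On the stability of coagulation-fragmentation population balances},
J. Colloid Interface Sci. \textbf{133} (1989), 257--264.

\end{thebibliography}

\end{document}
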